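\documentclass{amsart}

\usepackage{mathtools,amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\OP}{\mathcal{OP}}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

\title{Jellyfish invariants are determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jellyfish invariants are polynomials indexed by ordered set partitions and defined as signed sums of products of minors. Fraser, Patrias, Pechenik, and Striker proved that they are tensor diagram invariants on a Grassmannian and that they lie in the flamingo Specht modules $S^{(d^r,1^{n-rd})}$.

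We give short proofs of these theorems, starting from the observation that each jellyfish invariant is a single $n\times n$ determinant. Expanding it along groups of columns gives the value of the tensor diagram. Expanding it along groups of rows gives an explicit expression in the generators of the Specht module. The same matrix yields the $(2^r+1)$-term recurrence, the action of the symmetric group, and the linear independence of the noncrossing invariants for $r>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each partition $\lambda$ of $n$ labels an irreducible representation of the symmetric group $\mathfrak S_n$, the \emph{Specht module} $S^\lambda$, which can be realized as a span of products of minors of a generic matrix $M$. Following G.~Kuperberg's work on webs \cite{Kuperberg}, one looks for elements of $S^\lambda$ that are indexed by pictures in a disk and that are permuted, up to sign, when the disk is rotated or reflected. For the \emph{flamingo} shapes $\lambda=(d^r,1^{n-rd})$, such elements are supplied by the \emph{jellyfish invariants} $[\pi]_r$, where $\pi$ is an ordered set partition of $\{1,\dots,n\}$ into $d$ blocks of size at least $r$. The relevant earlier work is the following.

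\begin{itemize}
\item For $r=2$, B.~Rhoades \cite{Rhoades} constructed $S^\lambda$ from skein relations on noncrossing set partitions. J.~Kim and Rhoades \cite{KR} realized these relations in an exterior algebra.

\item Still for $r=2$, R.~Patrias, O.~Pechenik, and J.~Striker \cite{PPS} defined $[\pi]_2$ as a signed sum over \emph{jellyfish tableaux} and showed that the noncrossing partitions give a basis of $S^\lambda$. Their key recurrence is proved by an induction with cofactor expansions.

\item C.~Fraser, Patrias, Pechenik, and Striker \cite{FPPS} extended the definition to all $r$. Their main theorem identifies $[\pi]_r$, up to sign, with the invariant of an explicit tensor diagram $W_{\pi,r}$ on the Grassmannian $\Gr(n,2n)$. They also proved that $[\pi]_r\in S^\lambda$, together with a $(2^r+1)$-term recurrence and results on linear independence.

\item Building on these results, Kim \cite{Kim} found a basis of jellyfish invariants for every $r>2$. For $r=3$, he also extended jellyfish invariants to sums over labelings of certain plabic graphs and obtained a rotation-invariant basis.
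\end{itemize}

Our first aim is a short proof of the main theorem of \cite{FPPS} and of membership in the Specht module (Theorems~\ref{thm:tensor} and~\ref{thm:specht}). The original argument introduces an expression in the Grassmann--Cayley algebra and compares its signs with those of jellyfish tableaux. It then turns that expression into a tagged diagram, which is matched with $W_{\pi,r}$ through a perfect orientation and tag migrations. We replace these steps by the identity
\[
[\pi]_r=\det D_\pi .
\]
Here $D_\pi$ is obtained from the top $n-(d-1)r$ rows of $M$ by splitting each of the first $r$ rows into $d$ rows, one supported on each block of $\pi$. The identity is one Laplace expansion. The terms of this expansion can be read directly from $W_{\pi,r}$, and a second Laplace expansion places $[\pi]_r$ in the Specht module.

Our second aim is to recover the other theorems of \cite{FPPS} from the same matrix. The largest saving is in the recurrence, which is proved there by a delicate comparison of signs in a Pl\"ucker relation. Here it follows from multilinearity and one block row operation. None of our proofs uses a result of \cite{FPPS} or \cite{PPS}.

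We have not found the identity $[\pi]_r=\det D_\pi$ in the literature, but the techniques around it are familiar. Expanding a block determinant in two ways is a classical source of identities among minors; see, e.g., \cite{Leclerc}. When $n=rd$, the matrix $D_\pi$ is, up to transposition, a special case of the \emph{amalgams} that F.~Brown \cite{Brown} relates to rectangular Specht modules. Evaluating a tensor diagram as a signed sum over labelings is standard \cite{FP,DKS}. The choice of leading terms in Section~\ref{sec:independence} is taken from \cite{FPPS}.

{\bf The sections proceed as follows.} Section~\ref{sec:background} fixes notation. Section~\ref{sec:det} recalls jellyfish invariants and proves the determinant formula. Section~\ref{sec:tensor} evaluates $W_{\pi,r}$ and proves membership in the Specht module. Section~\ref{sec:relations} treats the recurrence, the action of $\mathfrak S_n$, linear independence, and hook shapes.

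\section{Background}\label{sec:background}

\subsection{Ordered set partitions and signs}
Fix positive integers $n,d,r$ with $n\ge rd$, and put
\[
\nu=n-(d-1)r,\qquad S=\{r+1,\dots,\nu\},\qquad E=\{\nu+1,\dots,n\}.
\]
Thus $[n]=\{1,\dots,n\}$ is the disjoint union of $[r]$, $S$, and $E$, and $|S|=n-rd$.

An \newword{ordered set partition} $\pi=(\pi_1\mid\dots\mid\pi_d)$ is a sequence of disjoint nonempty \newword{blocks} with union $[n]$. Let $\OP(n,d,r)$ be the set of those with $d$ blocks, all of size at least $r$. A set partition is \newword{noncrossing} if there are no $a<b<a'<b'$ with $a,a'$ in one block and $b,b'$ in another.

For disjoint subsets $A_1,\dots,A_k$ of a totally ordered set, write the elements of each $A_i$ in increasing order and concatenate the results. We let $\sgn(A_1,\dots,A_k)$ be $-1$ raised to the number of inversions of this word. A sign written as $\pm$ never depends on an index of summation.

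\subsection{Minors and Laplace expansion}
For a matrix $X$, let $X_I^J$ be the minor with rows $I$ and columns $J$, both taken in increasing order. If $X$ is square and $(J_1,\dots,J_d)$ is a fixed partition of its columns, then \newword{Laplace expansion} states that
\begin{equation}\label{eq:laplace}
\det X=\sum_{(I_1,\dots,I_d)}\sgn(I_1,\dots,I_d)\,\sgn(J_1,\dots,J_d)\prod_{i=1}^d X_{I_i}^{J_i},
\end{equation}
summed over partitions of the rows with $|I_i|=|J_i|$. The coefficient of each term is the sign of the permutation that maps every $I_i$ increasingly onto $J_i$. One may equally fix the $I_i$ and sum over the $J_i$.

Throughout, $M=(x_{aj})$ is an $n\times n$ matrix of indeterminates, with columns $x_1,\dots,x_n$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. We write $e_A$ and $x_J$ for the wedge products of the corresponding vectors in increasing order, so that $x_J=\sum_I M_I^J e_I$. We identify $\bigwedge^n\C^n$ with $\C$ by $e_{[n]}\mapsto1$.

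\subsection{Specht modules}
The group $\mathfrak S_n$ acts on polynomials by $w\cdot x_{aj}=x_{a,w(j)}$. The shape $(d^r,1^{n-rd})$ has one column of length $\nu$ and $d-1$ columns of length $r$. As in \cite{FPPS}, the \newword{flamingo Specht module} $S^{(d^r,1^{n-rd})}$ is the span of the products
\begin{equation}\label{eq:generators}
M_{[\nu]}^{C_1}\,M_{[r]}^{C_2}\cdots M_{[r]}^{C_d}
\end{equation}
over ordered set partitions $(C_1\mid\dots\mid C_d)$ with $|C_1|=\nu$ and $|C_2|=\dots=|C_d|=r$. Its dimension is the number of standard Young tableaux of that shape; see \cite[Chapters~7 and~8]{Fulton}.

\section{Jellyfish tableaux and a determinant}\label{sec:det}

We first recall the definitions from \cite[\S3]{FPPS}.

\begin{definition}\label{def:jellyfish}
Let $\pi\in\OP(n,d,r)$. An \newword{$r$-jellyfish tableau} $T$ for $\pi$ is specified by a decomposition $S=S_1\sqcup\dots\sqcup S_d$ with $|S_i|=|\pi_i|-r$. Its $i$th column has cells in the rows $[r]\cup S_i$, filled from top to bottom with the elements of $\pi_i$ in increasing order. Reading the rows from left to right, starting at the top, gives a permutation of $[n]$, whose sign is denoted $\sgn(T)$. The \newword{$r$-jellyfish invariant} is
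\[
[\pi]_r=\sum_T\sgn(T)\prod_{i=1}^d M_{[r]\cup S_i}^{\pi_i}.
\]
If some block of $\pi$ has fewer than $r$ elements, then there are no tableaux and $[\pi]_r=0$.
\end{definition}

\begin{definition}
Let $\pi$ be any ordered set partition of $[n]$ with $d$ blocks. The $n\times n$ \newword{jellyfish matrix} $D_\pi$ has $rd$ \newword{body rows}, indexed in lexicographic order by $(a,i)\in[r]\times[d]$, followed by $n-rd$ \newword{tentacle rows}, indexed in increasing order by $s\in S$. Its entries in column $j$ are
\[
(D_\pi)_{(a,i),j}=\begin{cases}x_{aj}&\text{if } j\in\pi_i,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad (D_\pi)_{s,j}=x_{sj}.
\]
\end{definition}

\begin{example}\label{ex:running}
Take $r=2$ and $\pi=(1\ 3\ 5\mid 2\ 4\ 6)$. The matrix and the two jellyfish tableaux are
\[
D_\pi=\begin{pmatrix}
x_{11}&0&x_{13}&0&x_{15}&0\\
0&x_{12}&0&x_{14}&0&x_{16}\\
x_{21}&0&x_{23}&0&x_{25}&0\\
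0&x_{22}&0&x_{24}&0&x_{26}\\
x_{31}&x_{32}&x_{33}&x_{34}&x_{35}&x_{36}\\
x_{41}&x_{42}&x_{43}&x_{44}&x_{45}&x_{46}
\end{pmatrix},
\qquad
\ytableausetup{centertableaux}
\begin{ytableau}1&2\\3&4\\5\\ \none&6\end{ytableau}
\qquad
\begin{ytableau}1&2\\3&4\\ \none&6\\5\end{ytableau}\ .
\]
Both $[\pi]_2$ and $\det D_\pi$ equal $M_{123}^{135}M_{124}^{246}-M_{124}^{135}M_{123}^{246}$.
\end{example}

\begin{theorem}\label{thm:det}
For every ordered set partition $\pi$ of $[n]$ with $d$ blocks, $[\pi]_r=\det D_\pi$. Moreover,
\begin{equation}\label{eq:shuffle}
[\pi]_r=\pm\sum_{(S_1,\dots,S_d)}\sgn(S_1,\dots,S_d)\prod_{i=1}^d M_{[r]\cup S_i}^{\pi_i},
\end{equation}
where the sum is over the decompositions in Definition~\ref{def:jellyfish}.
\end{theorem}

\begin{proof}
Apply \eqref{eq:laplace} to $D_\pi$ with $J_i=\pi_i$. Row $(a,i)$ vanishes outside $\pi_i$, so a term can be nonzero only if $I_i=([r]\times\{i\})\cup S_i$ for some decomposition $S=S_1\sqcup\dots\sqcup S_d$ with $|S_i|=|\pi_i|-r$. These terms are indexed by the jellyfish tableaux $T$, and the $i$th minor is $M_{[r]\cup S_i}^{\pi_i}$. The rows of $D_\pi$, in order, correspond to the cells of $T$ in reading order, with $I_i$ corresponding to column $i$. So the permutation that maps every $I_i$ increasingly onto $\pi_i$ is the reading word of $T$, and the coefficient of the term is $\sgn(T)$.

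For \eqref{eq:shuffle}, write this coefficient as $\sgn(I_1,\dots,I_d)\,\sgn(\pi_1,\dots,\pi_d)$. Every body row is smaller than every tentacle row, so the number of inversions of $(I_1,\dots,I_d)$ that involve a body row does not depend on $T$. The remaining inversions are those of $(S_1,\dots,S_d)$.
\end{proof}

\section{Jellyfish invariants come from tensor diagrams}\label{sec:tensor}

In this section, we recall how a tensor diagram is evaluated and then prove the two principal theorems.

\subsection{Background on tensor diagrams}
A \newword{tensor diagram} $W$ of type $(n,m)$ is a bipartite graph in a disk, not necessarily planar, with black boundary vertices $1,\dots,m$ and with black and white interior vertices. Its edges have nonnegative integer weights, which sum to $n$ at each interior vertex. Edges of weight $0$ may be erased, and in our diagrams all edges at the boundary have weight $1$. Fix an order on the edges at each interior vertex.

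\begin{definition}\label{def:invariant}
A \newword{labeling} of $W$ assigns a $k$-element subset of $[n]$ to each edge of weight $k$ at an interior black vertex, in such a way that the labels around that vertex partition $[n]$. Given $v_1,\dots,v_m\in\C^n$, let an edge labeled $A$ carry $e_A$, and let each edge at boundary vertex $j$ carry $v_j$. Then each interior vertex has a \newword{value}:
\begin{itemize}
\item at a black vertex with labels $A_1,\dots,A_k$, it is $\sgn(A_1,\dots,A_k)$;
\item at a white vertex, it is the wedge product of the tensors on its edges, an element of $\bigwedge^n\C^n=\C$.
\end{itemize}
The \newword{tensor diagram invariant} $[W](v_1,\dots,v_m)$ is the sum, over all labelings, of the product of the values.
\end{definition}

This is the usual \emph{local} definition of $[W]$ \cite{CKM}, \cite[\S3]{FLL}, \cite[\S4.3]{FPPS}, written out with all edges directed from black to white. Each interior black vertex applies the dual exterior product to $e_{[n]}$, and each white vertex applies the exterior product. These maps are $\SL_n$-equivariant, so $[W]$ lies in the homogeneous coordinate ring of $\Gr(n,m)$. Changing the edge orders changes $[W]$ by at most a global sign.

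\begin{remark}
The cited sources also allow other edge directions, with \emph{tags}. It is standard that these give the same function up to sign, and the reason is visible in coordinates. Reversing an edge replaces its label $A$ by $A^c$. At an interior endpoint, it replaces the coefficient $\sgn(A_1,\dots,A_k,A)$ by $\sgn(A_1,\dots,A_k)$, which differs from it by the factor $\sgn(A^c,A)$. A tag on the edge contributes the same factor, up to a global sign. Along each edge, the number of reversed ends plus the number of tags is even, so these factors cancel.

For planar diagrams, the values of $[W]$ on basis vectors can also be found by counting labelings and multiplying by the sign of the boundary word \cite[Lemma~5.4]{FLL}. This description is mentioned in \cite{FPPS} as well, but it fails in the presence of crossings. For example, $\det(v_1,v_3)\det(v_2,v_4)$ takes opposite values at $(e_1,e_1,e_2,e_2)$ and $(e_1,e_2,e_2,e_1)$, although both words have an even number of inversions. We therefore work with the local definition, which is also the one used to evaluate $W_{\pi,r}$ in \cite[\S4.5]{FPPS}.
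\end{remark}

\subsection{The diagram of an ordered set partition}
Let $\Phi(M)$ be the $n\times2n$ matrix with columns
\[
v_k=(-1)^{k-1}e_k,\qquad v_{n+k}=x_k\qquad(k\in[n]).
\]
The map $\Phi$ parametrizes the open Schubert cell of $\Gr(n,2n)$, and we write $\Phi^*$ for evaluation at $\Phi(M)$.

\begin{definition}[{\cite[\S4.5]{FPPS}}]
For $\pi\in\OP(n,d,r)$, the tensor diagram $W_{\pi,r}$ of type $(n,2n)$ has white vertices $w_1,\dots,w_d$ and $u_1,\dots,u_{d-1}$, and interior black vertices $b_1,\dots,b_{d-1}$. Its edges are as follows.
\begin{enumerate}
\item Each $w_i$ is joined, with weight $1$, to every boundary vertex in $E$ and in $\pi_i+n=\{j+n: j\in\pi_i\}$.
\item Each $u_i$ is joined, with weight $1$, to every boundary vertex in $S$.
\item Each $b_i$ is joined to $u_i$, $w_i$, and $w_d$, with weights $rd$, $\nu-|\pi_i|$, and $|\pi_i|-r$, respectively.
\end{enumerate}
\end{definition}

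The identities $|S|=n-rd$ and $|E|=n-\nu$ show that the weights sum to $n$ at every interior vertex. We can now prove the main theorem of \cite{FPPS}.

\begin{theorem}\label{thm:tensor}
For every $\pi\in\OP(n,d,r)$, we have $[\pi]_r=\pm\,\Phi^*([W_{\pi,r}])$.
\end{theorem}

\begin{proof}
Since $[W_{\pi,r}]$ is homogeneous in each $v_k$, we may take $v_k=e_k$ for $k\le n$, at the cost of a global sign. We choose the edge orders so that the values are the expressions written below.

Suppose that $S=A\sqcup B$ and $|J|=r+|B|$. Then
\begin{equation}\label{eq:white}
e_A\wedge x_J\wedge e_E=(-1)^{r|A|}\,\sgn(A,B)\,M_{[r]\cup B}^J.
\end{equation}
Indeed, only the term $I=[r]\cup B$ of $x_J=\sum_IM_I^Je_I$ survives, and the word $(A,[r],B,E)$ has $r|A|$ more inversions than $(A,B)$.

Consider a labeling with nonzero contribution. For $i<d$, let $F_i$, $G_i$, and $S_i$ label the edges from $b_i$ to $u_i$, $w_i$, and $w_d$. The value $e_{F_i}\wedge e_S$ of $u_i$ is nonzero, so $F_i=[n]\setminus S$ and this value is a fixed sign. Hence $S=G_i\sqcup S_i$. By \eqref{eq:white}, the values of $b_i$ and $w_i$ are
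\[
\sgn(F_i,G_i,S_i)=\pm\,\sgn(G_i,S_i)
\quad\text{and}\quad
e_{G_i}\wedge x_{\pi_i}\wedge e_E=\pm\,\sgn(G_i,S_i)\,M_{[r]\cup S_i}^{\pi_i}.
\]
Their product is $\pm M_{[r]\cup S_i}^{\pi_i}$.

The value of $w_d$ is $e_{S_1}\wedge\dots\wedge e_{S_{d-1}}\wedge x_{\pi_d}\wedge e_E$, so $S_1,\dots,S_{d-1}$ are disjoint. Let $S_d$ be the rest of $S$. By \eqref{eq:white} again, this value is
\[
\pm\,\sgn(S_1,\dots,S_d)\,M_{[r]\cup S_d}^{\pi_d}.
\]
Each decomposition $S=S_1\sqcup\dots\sqcup S_d$ with $|S_i|=|\pi_i|-r$ arises from exactly one such labeling, and none of the signs written as $\pm$ depends on the decomposition. Multiplying the values and summing gives \eqref{eq:shuffle}.
\end{proof}

\subsection{Expanding in the flamingo Specht module}
Suppose that $C=(C_1\mid\dots\mid C_d)$ has $|C_2|=\dots=|C_d|=r$. Then $C$ has only one jellyfish tableau, so $[C]_r$ is the generator \eqref{eq:generators} multiplied by the sign of that tableau. The next theorem is the membership theorem of \cite[\S4.6]{FPPS}, with the coefficients made explicit.

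\begin{theorem}\label{thm:specht}
For every $\pi\in\OP(n,d,r)$, we have
\[
[\pi]_r=\sum_{C}[C]_r,
\]
where $C_i$ ranges over the $r$-element subsets of $\pi_i$ for $2\le i\le d$, and $C_1$ is the rest of $[n]$. In particular, $[\pi]_r\in S^{(d^r,1^{n-rd})}$.
\end{theorem}

\begin{proof}
For each $a\in[r]$, add rows $(a,2),\dots,(a,d)$ of $D_\pi$ to row $(a,1)$, which thereby becomes row $a$ of $M$. Now expand along the groups of rows $I_1=([r]\times\{1\})\cup S$ and $I_i=[r]\times\{i\}$ for $i\ge2$. The rows $I_1$ are the top $\nu$ rows of $M$, so their minor in columns $C_1$ is $M_{[\nu]}^{C_1}$. For $i\ge2$, the minor in rows $I_i$ and columns $C_i$ is $M_{[r]}^{C_i}$ if $C_i\subseteq\pi_i$, and is $0$ otherwise. As in the proof of Theorem~\ref{thm:det}, the coefficient of the term indexed by $C$ is the sign of the jellyfish tableau for $C$.
\end{proof}

\begin{example}
For the partition of Example~\ref{ex:running}, Theorem~\ref{thm:specht} reads
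\[
M_{123}^{135}M_{124}^{246}-M_{124}^{135}M_{123}^{246}
=M_{1234}^{1356}M_{12}^{24}+M_{1234}^{1345}M_{12}^{26}+M_{1234}^{1235}M_{12}^{46}.
\]
\end{example}

\section{Relations among jellyfish invariants}\label{sec:relations}

In this section, we derive the theorems of \cite[\S5]{FPPS} from Theorem~\ref{thm:det}.

\subsection{The recurrence}

\begin{theorem}\label{thm:recurrence}
Let $\pi_1,\dots,\pi_{d-2},A,B,C$ be nonempty sets that partition $[n]$, with $|C|=r$. Write $\rho$ for the list $\pi_1\mid\dots\mid\pi_{d-2}$, which is empty if $d=2$. Then
\[
\big[(\rho\mid A\cup B\mid C)\big]_r=\sum_{U\subseteq C}(-1)^{|U|}\big[(\rho\mid A\cup U\mid B\cup(C\setminus U))\big]_r.
\]
\end{theorem}

\begin{proof}
Column $j$ of a jellyfish matrix depends only on $j$ and on the index $i$ of the block containing $j$; call it $c_j^i$. By multilinearity, the right side is $\det N$, where $N$ is obtained from the jellyfish matrix of $(\rho\mid A\mid B\cup C)$ by replacing $c_j^d$ with $c_j^d-c_j^{d-1}$ for every $j\in C$. Let $N'$ be the result of adding row $(a,d)$ of $N$ to row $(a,d-1)$ for every $a\in[r]$. Let $D$ be the jellyfish matrix of $(\rho\mid A\cup B\mid C)$.

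Write $P_J$ and $Q_J$ for the submatrices of $M$ with columns $J$ and with rows $[r]$ and $S$, respectively. In the rows $[r]\times\{d-1\}$, $[r]\times\{d\}$, $S$ and the columns $A$, $B$, $C$, the matrices $N$, $N'$, and $D$ are
\[
\begin{pmatrix}P_A&0&-P_C\\0&P_B&P_C\\Q_A&Q_B&0\end{pmatrix},\qquad
\begin{pmatrix}P_A&P_B&0\\0&P_B&P_C\\Q_A&Q_B&0\end{pmatrix},\qquad
\begin{pmatrix}P_A&P_B&0\\0&0&P_C\\Q_A&Q_B&Q_C\end{pmatrix}.
\]
They agree in all other entries. In $N'$, the $r$ columns $C$ vanish outside the square block $P_C$. In $D$, the $r$ rows $[r]\times\{d\}$ vanish outside that same block. So $\det N'$ and $\det D$ both equal $\det P_C$ times its signed complementary minor, and this minor is the same in the two matrices.
\end{proof}

\subsection{Permuting elements and blocks}
For $w\in\mathfrak S_n$, let $w\cdot\pi=(w(\pi_1)\mid\dots\mid w(\pi_d))$. For $\sigma\in\mathfrak S_d$, let $\pi^\sigma=(\pi_{\sigma(1)}\mid\dots\mid\pi_{\sigma(d)})$.

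\begin{proposition}\label{prop:action}
We have $w\cdot[\pi]_r=\sgn(w)[w\cdot\pi]_r$ and $[\pi^\sigma]_r=\sgn(\sigma)^r[\pi]_r$.
\end{proposition}

\begin{proof}
Column $j$ of $w\cdot D_\pi$ is column $w(j)$ of $D_{w\cdot\pi}$. Row $(a,i)$ of $D_{\pi^\sigma}$ is row $(a,\sigma(i))$ of $D_\pi$, for each of the $r$ values of $a$.
\end{proof}

In particular, when $\pi$ is drawn in a disk, the long cycle acts by rotation with sign $(-1)^{n-1}$, and the long element acts by reflection with sign $(-1)^{\binom n2}$.

\subsection{Linear independence and hook shapes}\label{sec:independence}
The \newword{endpoint data} of $\pi$ consist of the set of minima of its blocks and, if $r\ge2$, also the set of maxima of its blocks.

\begin{lemma}\label{lem:endpoints}
Elements of $\OP(n,d,r)$ with pairwise distinct endpoint data have linearly independent $r$-jellyfish invariants.
\end{lemma}

\begin{proof}
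The nonzero entries of $D_\pi$ are distinct variables, so there is no cancellation in $\det D_\pi$. Its monomials are therefore exactly the products $\prod_j x_{f(j),j}$ in which $f\colon[n]\to[\nu]$ takes each value in $[r]$ once on every block and each value in $S$ once in total.

Give $x_{1j}$ weight $-j$. If $r\ge2$, give $x_{2j}$ weight $j$. Give all other variables weight $0$. A monomial of $[\pi]_r$ has maximal weight exactly when $f=1$ at the minimum of each block and, if $r\ge2$, also $f=2$ at the maximum of each block. Such a monomial determines the endpoint data. In a nontrivial linear relation, choose a monomial of largest weight among all the invariants that occur with nonzero coefficient. It belongs to only one of them, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:independence}
Let $r\ge2$. Choose any ordering of the blocks of each noncrossing partition of $[n]$ into $d$ blocks of size at least $r$. The resulting $r$-jellyfish invariants are linearly independent.
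\end{theorem}

\begin{proof}
By Lemma~\ref{lem:endpoints}, it is enough to recover a noncrossing partition from its endpoint data. Place $j=1,\dots,n$ into blocks in turn. If $j$ is a minimum, then it starts a new block. Otherwise, it lies in one of the blocks $B$ with $\min B<j\le\max B$, and the earlier placements and the set of maxima tell us which blocks these are. It must lie in the one with the largest minimum, since any other choice would cross that block.
\end{proof}

\begin{corollary}
For each $(d-1)$-element set $P\subseteq\{2,\dots,n\}$, choose any $\pi^P\in\OP(n,d,1)$ whose set of block minima is $\{1\}\cup P$. Then the invariants $[\pi^P]_1$ form a basis of $S^{(d,1^{n-d})}$.
\end{corollary}

\begin{proof}
They lie in this module by Theorem~\ref{thm:specht} and are independent by Lemma~\ref{lem:endpoints}. Their number $\binom{n-1}{d-1}$ is the number of standard Young tableaux of shape $(d,1^{n-d})$.
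\end{proof}

\subsection{Final remarks}
In the last corollary, each $\pi^P$ can be chosen to be noncrossing by cutting $[n]$ into intervals, but the proof does not require this. For $r>2$, the invariants of Theorem~\ref{thm:independence} do not span the flamingo Specht module in general; Kim \cite{Kim} extends them to a basis. We have not addressed the conjecture of \cite[\S5.5]{FPPS} on partitions that lie within $r-3$ adjacent transpositions of a noncrossing one.

\end{document}
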